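\documentclass[11pt]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\No}{N}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\card}{card}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\vG}{\varGamma}
\newcommand{\vL}{\varLambda}
\newcommand{\Gh}{\widehat{\varGamma}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\fa}{\mathfrak{a}}
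\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\exend}{\hfill $\Diamond$}

\begin{document}

\title[Centralisers and normalisers of $\cB$-free shifts]
{Centralisers and normalisers of $\cB$-free shifts\\[2mm]
beyond the Erd\H{o}s condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study the shift generated by the $\cB$-free integers of a number
  field, where the ideals in $\cB$ need not be coprime and no
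  convergence is assumed. Its centraliser is always abelian, and we
  determine it for every taut family $\cB$. For infinite taut families
  in $\ZZ$, the groups that occur are precisely the direct sums of a
  non-trivial countable free abelian group and one finite cyclic
  $p$-group for each prime $p$. In the taut case, the normaliser modulo
  the centraliser has finite index in the group of semilinear
  automorphisms over a subfield that can be read off from $\cB$. Both
  descriptions can fail without tautness.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Removing a family $\cB$ of ideals from the ring of integers $\cO$ of a
number field $K$ of degree $d$ leaves a point set whose orbit closure
is a $\ZZ^d$-shift. These $\cB$-free shifts range from minimal Toeplitz
systems to proximal systems of positive entropy; see \cite{DKKL,DKKP}
for background. Two basic invariants are the centraliser $\cS$ and the
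normaliser $\cR$ of the shift action, and one would like to compute
them from the arithmetic of $\cB$.

Baake, Bustos, Huck, Lema\'{n}czyk and Nickel \cite[Thm.~5.3]{BBHLN}
treated the \emph{Erd\H{o}s} case, where the ideals are pairwise
coprime and $\sum_{\fb\in\cB}1/\No(\fb)<\infty$. Extending an argument
of Mentzen \cite{Mentzen}, they obtained $\cS=\ZZ^d$ and
$\cR=\cS\rtimes\cH$ for some non-trivial subgroup $\cH$ of
$\GL(d,\ZZ)$. For the $k$-free integers, $\cH$ was identified in some
quadratic fields in \cite{BBHLN}, in all quadratic and cyclotomic
fields in \cite{BBN1,BBN2}, and in all number fields by Gundlach and
Kl\"{u}ners \cite{GK}. Sieves that remove several classes for each of a
family of coprime moduli are studied in \cite{GK,Araujo}.

Beyond coprimality, the results on $\cS$ that we know of concern
$K=\QQ$. There, the centraliser is trivial if $\cB$ is taut and
contains an infinite coprime set, by Keller \cite{KellerMEGF}, and more
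generally if the shift is hereditary, by Keller, Lema\'{n}czyk, Richard
and Sell \cite{KLRS}. In the Toeplitz case, Dymek, Kasjan and Keller
\cite{DKK}, extending \cite{Dymek}, gave sufficient conditions for
triviality in regular systems, as well as examples with torsion.
Hereditary closures and admissible shifts, which are different spaces
in general, are analysed in \cite{DHK}.

Here, we determine $\cS$ for all taut families in all number fields,
and $\cR/\cS$ up to finite index. Tautness only demands that no ideal
of $\cB$ is covered, up to measure zero, by the others. It holds
whenever $\sum_{\fb}1/\No(\fb)$ converges, and for all minimal
$\cB$-free shifts. Our method localises Mentzen's idea of testing a
block map on an isolated point. Isolated points need not exist any
longer, but one can still find congruence conditions that freeze all
sites in a large box except the central one. \smallskip

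We fix the setting in Section~\ref{sec:prelim} and show in
Section~\ref{sec:motiv}, for a relative of the visible lattice points,
how non-trivial symmetries arise. Section~\ref{sec:lattice} needs no
arithmetic hypothesis, and shows that the centraliser is abelian for
any family of sublattices (Theorem~\ref{thm:abelian}).
Section~\ref{sec:NT} contains the central rigidity statement
(Proposition~\ref{prop:match}). It implies that the conclusion of
\cite[Thm.~5.3]{BBHLN} on $\cS$ and $\cR$ holds for every taut family
with an infinite coprime subfamily (Theorem~\ref{thm:proximal}).

The main results follow. In Section~\ref{sec:cent}, we give a formula
for $\cS$ (Theorem~\ref{thm:cent}) and list all groups that occur for
$K=\QQ$ (Theorem~\ref{thm:list}). In Section~\ref{sec:norm}, we attach
a subfield $L\subseteq K$ to $\cB$ and prove that $\cR/\cS$ has finite
index in the group of $L$-semilinear automorphisms of $\cO$
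(Theorem~\ref{thm:norm}). This appears to be new also for Erd\H{o}s
families. The visible lattice points and the $k$-free integers are the
two extremes, $L=\QQ$ and $L=K$. Examples~\ref{ex:nontaut-S} and
\ref{ex:nontaut-R} show that neither theorem holds for all families. We
end with the two questions that we could not settle.

\section{Preliminaries}\label{sec:prelim}

Let $\vG\simeq\ZZ^d$ be a lattice, and let $\vL_r$ be the box
$[-r,r]^d$ in $\vG$ with respect to a fixed basis. We view the elements
of $\{0,1\}^{\vG}$ as subsets of $\vG$, on which the shift acts by
$T_n x=x-n$. The \emph{hull} $\XX$ of $V\subseteq\vG$ is its orbit
closure. It is \emph{hereditary} if it is closed under taking subsets.
A \emph{conjugacy} $\Phi$ is a homeomorphism between hulls that
commutes with the shift. By the Curtis--Hedlund--Lyndon theorem
\cite{LM}, it has a \emph{radius} $r$, which means that
$(x-n)\cap\vL_r$ decides whether $n\in\Phi x$.

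The \emph{centraliser} $\cS$ is the countable group of conjugacies from
$\XX$ to itself. If the action is faithful, the \emph{normaliser} $\cR$
consists of the homeomorphisms $H$ of $\XX$ with $HT_nH^{-1}=T_{Mn}$
for some $M\in\GL(\vG)$ and all $n$. These $M$ form a group
$\cH\simeq\cR/\cS$. For $H$ and $M$ as above, $x\mapsto M(H^{-1}x)$ is
a conjugacy from $\XX$ to $M\XX$.

Let $\Gh=\prod_p\vG_p$ with $\vG_p=\vG\otimes\ZZ_p$ be the profinite
completion, and $\mu$ its normalised Haar measure. A \emph{coset modulo
$m\in\NN$} is a set $g+m\Gh$, and a \emph{$p$-fibre} is a set
$g+\vG_p$. For $Z\subseteq\Gh$, we write $Z^{\circ}$ for its interior
and $\Per(Z)=\{\delta\in\Gh: Z+\delta=Z\}$ for its group of periods. An
isometry of a compact metric space into itself is onto. So, if a
translation maps a compact set into itself, it is a period of that set.

Now, let $\vG=\cO$ be the ring of integers of $K$, so
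$\Gh=\Oh=\prod_{\fp}\cO_{\fp}$, with valuations $v_{\fp}$. Here, $g$
divides $g'$ if and only if $v_{\fp}(g)\leqslant v_{\fp}(g')$ for all
$\fp$. We say that $g$ has \emph{finite norm} if $g\Oh$ has finite
index $\No(g)$, and is thus open. For primes and ideals, `almost all'
means all but finitely many. Throughout, $\cB$ is an infinite family of
non-zero ideals of $\cO$ that is \emph{primitive}, so that no member
divides another. We set
\[
   W \, = \, W_{\cB} \, = \, \Oh\setminus\bigcup_{\fb\in\cB}\fb\Oh ,
   \qquad V \, = \, W\cap\cO , \qquad
   \varphi(g) \, = \, \{n\in\cO : g+n\in W\} .
\]
The compact set $W$ is the \emph{window}, $V=\varphi(0)$ is the set of
$\cB$-free integers, and the hull $\XX=\XX_{\cB}$ of $V$ is the
$\cB$-free shift. The lattice systems of \cite[Def.~4.3]{BBHLN} are the
special case where all ideals are generated by rational integers.

\begin{fact}\label{fact:basic}
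  The following properties hold.
\begin{enumerate}
\item The sets\/ $W$ and\/ $W^{\circ}$ are closed under taking
  divisors, hence invariant under units.
\item For\/ $\delta,w\in\Oh$, the set\/ $\delta+w\Oh$ contains a common
  divisor of\/ $\delta$ and\/ $w$.
\item A set of ideals whose prime factors lie in a given finite set has
  only finitely many minimal elements with respect to divisibility.
\item If\/ $W_{\cB}+\delta=W_{\cB'}$, then\/ $\cB=\cB'$. Moreover,
  $\Per(W)=\bigcap_{\fb\in\cB}\fb\Oh$.
\end{enumerate}
\end{fact}

\begin{proof}
  Claim (1) is clear for $W$, and $tg+m\Oh\subseteq W$ implies
  $g+m\Oh\subseteq W$. Claim (2) can be checked at each prime, and (3)
  is Dickson's lemma. In (4), let $\fb\in\cB$. Since $\delta+\fb\Oh$
  misses $W_{\cB'}$, some $\fb'\in\cB'$ divides both $\fb$ and
  $\delta$, by (2). By symmetry and primitivity, $\fb'=\fb$. This gives
  both assertions.
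\end{proof}

\begin{definition}\label{def:taut}
  The family $\cB$ is \emph{taut} if
  $\mu(W_{\cB\setminus\{\fb\}})>\mu(W_{\cB})$ for every $\fb\in\cB$.
\end{definition}

For $K=\QQ$, this is the usual notion \cite{DKKL,KKL}, because $\mu(W)$
is the logarithmic density of $V$ by \cite{DE}. Several of our results
only need that $V$ is dense in $W$, which follows from tautness by
Proposition~\ref{prop:taut}. In that case, the shift action is
faithful, by Fact~\ref{fact:basic}(4).

\section{A variant of the visible lattice points}\label{sec:motiv}

Split the primes $p\geqslant 5$ into two infinite sets $\cP_1$ and
$\cP_2$, and let $V$ be obtained from $\ZZ^2$ by removing the
sublattices $b\ZZ^2$ with $b\in\{6\}\cup 2\cP_1\cup 3\cP_2$. Then,
$V=V_0\cup V_1\cup V_2$, where $V_1=V\cap 2\ZZ^2$ and
$V_2=V\cap 3\ZZ^2$, while $V_0$ is the periodic set of all points that
are divisible neither by $2$ nor by $3$. The set $V_1$ only depends on
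the primes $2$, $3$ and those in $\cP_1$, and likewise for $V_2$ and
$\cP_2$. This suggests that the two sets can be moved separately, as in
\begin{equation}\label{eq:move}
   V \, \longmapsto \, (V_0+a_1)\cup(V_1+a_1)\cup(V_2+a_2)
   \qquad\text{with } a_1\equiv a_2 \bmod 6 .
\end{equation}

The independence is visible in the completion. For $p\in\cP_i$,
consider the points that are removed only by a modulus divisible by
$p$. They are divisible by a prescribed one of the numbers $2$ and $3$
but not by the other, and by $p$ but by no other prime in $\cP_i$. The
periods of this set are the elements that are divisible by $6$ and by
all primes in $\cP_i$. Once $\ZZ^2$ is identified with the integers of
any quadratic field, Theorem~\ref{thm:cent} turns this computation into
the following result, where the statement on $\cR$ then follows from
\cite[Thm.~4.5]{BBHLN}.

\begin{coro}
  The symmetries of the hull of\/ $V$ are precisely the continuous
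  extensions of the maps \eqref{eq:move}. In particular,
  $\cS\simeq\ZZ^4$ and\/ $\cR=\cS\rtimes\GL(2,\ZZ)$. \qed
\end{coro}

\section{General lattice setting}\label{sec:lattice}

In this section, $V$ is any non-empty subset of $\vG$ with
$V=Y\cap\vG$, where $Y$ is the closure of $V$ in $\Gh$. This covers the
complement of an arbitrary union of sublattices of finite index.
Following the point of view of Keller and Richard \cite{KR}, we
consider the compact set
\[
   J \, = \, \overline{\{(n,V-n) : n\in\vG\}}
   \, \subseteq \, \Gh\times\XX .
\]
It projects onto both factors and is invariant under
$(g,x)\mapsto(g+n,x-n)$. Since $\vG\setminus V$ is dense in
$\Gh\setminus Y^{\circ}$, we have, for $g\in\Gh$ and $j\in\vG$,
\begin{equation}\label{eq:J}
\begin{aligned}
  g+j\in Y \; & \Longleftrightarrow \;
     j\in x \text{ for some $x$ with } (g,x)\in J , \\
  g+j\notin Y^{\circ} \; & \Longleftrightarrow \;
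     j\notin x \text{ for some $x$ with } (g,x)\in J .
\end{aligned}
\end{equation}
Let $V'$ be a second such set, with corresponding $Y'$, $\XX'$ and
$J'$. That symmetries induce translations of a compact group is a
standard tool for Toeplitz shifts \cite{DKK}, and was used for generic
factors in \cite{KellerMEGF}. The following version needs neither
minimality nor an invariant measure.

\begin{prop}\label{prop:lift}
  For every conjugacy\/ $\Phi\colon\XX\to\XX'$, there is an\/ $h\in\Gh$
  such that\/ $(g,x)\mapsto(g+h,\Phi x)$ maps\/ $J$ bijectively onto\/
  $J'$. If\/ $Y+h+a=Y'$ for some\/ $a\in\vG$, then\/ $\XX=\XX'$ and\/
  $\Phi=T_{-a}$.
\end{prop}

\begin{proof}
  Choose $h$ with $(h,\Phi V)\in J'$. By invariance and continuity, the
  stated map sends $J$ into $J'$. Likewise, $\Phi^{-1}$ gives a map
  from $J'$ into $J$. Both compositions are translations in the first
  coordinate, hence onto, which proves the first claim.

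  Let $Y+h+a=Y'$ and $\Psi=T_a\Phi$. From $(h,\Phi V)\in J'$ and
  \eqref{eq:J}, we get $\Psi V\subseteq Y\cap\vG=V$, and thus
  $\Psi x\subseteq x$ for all $x\in\XX$. In the same way,
  $(-h,\Phi^{-1}V')\in J$ gives $\Psi^{-1}x'\subseteq x'$ for all
  $x'\in\XX'$. So, $x=\Psi^{-1}\Psi x\subseteq\Psi x\subseteq x$.
\end{proof}

We call $h$ an \emph{internal shift} of $\Phi$. The second part of the
next result extends the theorem of \cite{KLRS} on hereditary $\cB$-free
subshifts over $\ZZ$.

\begin{theorem}\label{thm:abelian}
  Internal shifts define an injective homomorphism\/
  $\cS\to\Gh/\Per(Y)$. In particular, $\cS$ is abelian. If\/ $V$ and\/
  $V'$ are infinite and have hereditary hulls, every conjugacy\/
  $\XX\to\XX'$ is a translation.
\end{theorem}

\begin{proof}
  Two internal shifts of $\Phi\in\cS$ differ by a translation that
  preserves $J$, hence $Y$. Internal shifts add under composition, and
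  injectivity follows from Proposition~\ref{prop:lift}.

  Let $V$ be infinite and $\XX$ hereditary. Then, $V$ is not isolated
  in $\XX$, so $V-t_i\to V$ for distinct $t_i$, which we may assume to
  converge in $\Gh$ to some $\tau$. Each $v\in V$ satisfies
  $v+t_i\in V$ for large $i$. Thus, $\tau\in\Per(Y)$, and $v$ is the
  limit of the distinct points $v+t_i-\tau\in Y$. So, $Y$ has no
  isolated points, and we can pick a set $x\subseteq V$ that is dense
  in $Y$ and has mutual distances larger than $2r$, where $r$ is a
  radius of $\Phi$.

  The only fixed point in $\XX'$ is $\varnothing$, since $\vG\in\XX'$
  would force $V'=\vG$ by \eqref{eq:J}. Hence,
  $\Phi\varnothing=\varnothing$, there is some $a\in\Phi(\{0\})$, and
  $x+a\subseteq\Phi x$. Choose $\pi$ with $(\pi,x)\in J$. By
  \eqref{eq:J}, we get $\pi\in\Per(Y)$ and then $Y+h+a\subseteq Y'$. By
  symmetry, $Y'-h+a'\subseteq Y$ for some $a'$. By compactness, both
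  inclusions are equalities, and Proposition~\ref{prop:lift} applies.
\end{proof}

\section{Number-theoretic setting}\label{sec:NT}

We return to families of ideals, and first show that tautness implies a
local-global principle. For $K=\QQ$, this is due to Kasjan, Keller and
Lema\'{n}czyk \cite{KKL} and to Keller \cite{KellerTaut}, from whom we
also borrow the use of the zero-one law. For $z\in\Oh$, let $z^{>k}$ be
obtained by replacing the coordinates above all rational primes
$p\leqslant k$ by $1$.

\begin{lemma}\label{lem:taut}
  The family\/ $\cB$ is taut if and only if every\/ $n\in W$ of finite
  norm satisfies
\begin{equation}\label{eq:tail}
   \lim_{k\to\infty}\mu\bigl(\{z\in\Oh : nz^{>k}\in W\}\bigr)\,=\,1 .
\end{equation}
\end{lemma}

\begin{proof}
  The sets in \eqref{eq:tail} increase to a tail event, so the limit is
  $0$ or $1$. Suppose that \eqref{eq:tail} fails for $n$, but for no
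  proper divisor of $n$. For almost every $z$ and large $k$, the point
  $nz^{>k}$ is then divisible by some $\fb\in\cB$, while
  $n'z^{>k}\in W$ for all proper divisors $n'$ of $n$. This forces
  $n\mid\fb$. Fix such a $\fb$, and let $k>\No(\fb)$. For almost every
  $g\in\fb\Oh$, the divisor $ng^{>k}$ of $g$ is divisible by some
  $\fb'\in\cB$, and $\fb'\ne\fb$ because $\fb\nmid n$. So, $\cB$ is not
  taut.

  Conversely, assume \eqref{eq:tail}, and let $\fb\Oh=\beta\Oh$ with
  $\fb\in\cB$. All proper divisors $n'$ of $\beta$ lie in $W$. For
  large $k$, consider the points $g$ that have the same valuations as
  $\beta$ above all $p\leqslant k$ and satisfy $n'g^{>k}\in W$ for all
  these $n'$. They form a set of positive measure. Any $\fb'\in\cB$
  that divides such a $g$ is a multiple of $\fb$, hence equal to $\fb$.
\end{proof}

\begin{remark}\label{rem:taut}
  For large $k$, the complement of the set in \eqref{eq:tail} has
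  measure at most $\sum\No(n)/\No(\fb)$, summed over the $\fb\in\cB$
  with a prime factor above some $p>k$. So,
  $\sum_{\fb}1/\No(\fb)<\infty$ implies tautness. In particular, all
  lattice systems of \cite[Def.~4.3]{BBHLN} with $d\geqslant 2$ are
  taut. Further, \eqref{eq:tail} holds for $n\in W^{\circ}$. If some
  $n\in\partial W$ has finite norm, $\cB$ contains the products of one
  divisor of $n$ with infinitely many pairwise coprime ideals. This
  does not happen when $\XX$ is minimal \cite[Thm.~B]{DKKP}, so minimal
  systems are taut as well. \exend
\end{remark}

\begin{prop}\label{prop:taut}
  If\/ $\cB$ is taut, $J$ is the closure of the graph of\/ $\varphi$,
  and\/ $V$ is dense in\/ $W$.
\end{prop}

\begin{proof}
  By \eqref{eq:J}, it suffices to show $(g,\varphi(g))\in J$ for all
  $g$. The conditions $g+j\notin W$ are open. So, for a finite set
  $P\subseteq\varphi(g)$ and a coset $C\ni g$ modulo $m$, we need some
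  $n\in C\cap\cO$ with $n+P\subseteq V$.

  We first show that $Z=C\cap\bigcap_{j\in P}(W-j)$ has positive
  measure. There is a $g'\in C$ such that $g'+j$ has finite norm and
  divides $g+j$ for all $j\in P$. Indeed, we can make all $g'+j$ units
  at almost all primes, and non-zero at the others by a small
  perturbation of $g$. Let $Z_k$ be the set of all $z\in C$ such that
  $z+j$ and $g'+j$ have the same valuations above all $p\leqslant k$,
  for all $j\in P$. For large $k$, this non-empty open set only depends
  on the coordinates above $p\leqslant k$, and $z+j$ is a unit multiple
  of $(g'+j)(z+j)^{>k}$ for $z\in Z_k$. Now, \eqref{eq:tail} gives
  $\mu(Z\cap Z_k)/\mu(Z_k)\to 1$.

  To find an integer in $Z$, we use Dirichlet series, as Davenport and
  Erd\H{o}s \cite{DE} did for $K=\QQ$. Let $\|n\|$ be the largest
  modulus of a conjugate of $n$, and set
\[
   \Delta(A) \, = \, \limsup_{s\searrow 1}\,
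   (s-1)\sum_{0\ne n\in A}\|n\|^{-ds}
   \qquad\text{for } A\subseteq\cO .
\]
  Then, $\Delta$ is monotone, subadditive and translation invariant.
  Counting lattice points gives $\Delta(U\cap\cO)=c_1\mu(U)$ for clopen
  $U\subseteq\Oh$, with $c_1>0$. For $s\geqslant 1$, we also have
  $\sum_{\epsilon\in\cO^{\times}}\|\epsilon n\|^{-ds}\leqslant
  c_2\No(n)^{-s}$. Indeed, after multiplication by $\No(n)^s$,
  Dirichlet's unit theorem bounds the left-hand side by the sum of an
  exponentially decaying function over a translate of a fixed lattice.

  Give each ideal $\fa$ the probability $\No(\fa)^{-s}/\zeta_K(s)$. The
  valuations are then independent, and $v_{\fp}\geqslant e$ has
  probability $\No(\fp)^{-es}$, while it has probability
  $\No(\fp)^{-e}$ under $\mu$. By monotone coupling, $\fa$ has no
  divisor in $\cB$ with probability at least $\mu(W)$. For a finite
  subfamily $\cB_0$ with window $W_0$, the corresponding probability
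  tends to $\mu(W_0)$ as $s\searrow 1$. Hence,
  $\Delta(\cO\cap W_0\setminus W)\leqslant c_3\,\mu(W_0\setminus W)$,
  with $c_3$ independent of $\cB_0$. A comparison of $Z$ with the
  clopen set $C\cap\bigcap_{j\in P}(W_0-j)$ now gives
\[
   \Delta(Z\cap\cO) \, \geqslant \,
   c_1\mu(Z)-c_3\card(P)\,\mu(W_0\setminus W) ,
\]
  which is positive when $\cB_0$ is large enough.
\end{proof}

Next, we construct the regions on which only one site is variable.

\begin{definition}
  A coset $C$ modulo $m$ is \emph{$\rho$-good} if, for each non-zero
  $j\in\vL_{\rho}$, the set $C+j$ either lies in $W$ or misses
  $W^{\circ}$. The set $y$ of all $j$ of the first kind is the
  \emph{pattern} of $C$, and we put
\[
   C^{\flat} \, = \, \bigl\{g\in C : g+j\notin W \text{ for all }
   j\in\vL_{\rho}\setminus(y\cup\{0\})\bigr\} .
\]
\end{definition}

The set $C^{\flat}$ is open and dense in $C$, and subcosets of good
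cosets are good.

\begin{lemma}\label{lem:good}
  Given\/ $\rho$ and\/ $m_0$, there is a multiple\/ $m$ of\/ $m_0$ such
  that, for each coset\/ $C$ modulo\/ $m$, the coset\/ $uC$ is\/
  $\rho$-good for some unit\/ $u\equiv 1\bmod m_0$ of\/ $\Oh$.
\end{lemma}

\begin{proof}
  Fix $g\in\Oh$. There is a unit $u\equiv 1\bmod m_0$ such that $ug+j$
  has finite norm for all non-zero $j\in\vL_{\rho}$. Indeed, at almost
  all primes, we can choose $u_{\fp}$ so that these elements are units.
  At the others, they only need to be non-zero, which excludes finitely
  many values of $u_{\fp}$. Now, if $w$ has finite norm, either
  $w\in W^{\circ}$, or the neighbourhood $w\Oh$ of $w$ misses
  $W^{\circ}$. So, $u(g+m_g\Oh)$ is $\rho$-good for some $m_g$, and the
  claim follows by compactness.
\end{proof}

\begin{lemma}\label{lem:isolate}
  If\/ $C$ is\/ $\rho$-good, $C^{\flat}\cap W$ is dense in\/ $C\cap W$.
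  If\/ $C$ also meets\/ $\partial W$, there are arbitrarily large
  primes\/ $p$ such that\/ $C^{\flat}$ contains a\/ $p$-fibre that
  meets both\/ $W$ and its complement.
\end{lemma}

\begin{proof}
  Let $Q$ be a finite set of rational primes that contains the factors
  of the modulus $m$ of $C$ and of $\No(j)$ for $0\ne j\in\vL_{\rho}$.
  Write $g_Q$ for the part of $g$ above $Q$. We claim that there is a
  unit $t$ of $\prod_{p\notin Q}\cO_p$ with $(g_Q,t)\in C^{\flat}$ for
  all $g\in C$.

  We treat the $j\in\vL_{\rho}\setminus(y\cup\{0\})$ one at a time. Let
  $Q'$ consist of $Q$ and the finitely many primes at which $t$ is
  already defined. By Fact~\ref{fact:basic}(2), some $s\in C+j$ divides
  $m$ and all elements of $C+j$. As $s\notin W^{\circ}$, there is a
  point outside $W$ with the same valuations as $s$ above $Q'$. So,
  there is a $\fb\in\cB$ whose part above $Q'$ divides $s$. Put
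  $t_p=-j$ for all $p\notin Q'$ that divide $\No(\fb)$. This ensures
  $\fb\mid(g_Q,t)+j$ for all $g\in C$. At the end, set the remaining
  coordinates of $t$ equal to $1$.

  The point $(g_Q,t)$ divides $g$ and tends to $g$ as $Q$ grows, which
  proves the first assertion. Now, let $g\in C\cap\partial W$, and let
  $Q_0$ be any set of primes as above. A point $g'\in C\setminus W$
  close enough to $g$ satisfies $g'_{Q_0}\mid g^{}_{Q_0}$, hence
  $(g'_{Q_0},1)\in W$. Restoring the other coordinates of $g'$ one by
  one, we reach a finite set $Q\supset Q_0$ and a prime
  $p\in Q\setminus Q_0$ with $(g'_{Q\setminus\{p\}},1)\in W$ and
  $(g'_Q,1)\notin W$. The $p$-fibre of $(g'_Q,t)$ has the required
  properties.
\end{proof}

To cover the normaliser as well, we allow a second ring structure. So,
let $\cO'$ be the ring of integers of any field of degree $d$, with its
additive group identified with $\vG$ in an arbitrary way. Let $W'$,
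$V'$ and $\XX'$ belong to a family of ideals of $\cO'$. Cosets and
$p$-fibres are the same for both rings.

\begin{prop}\label{prop:match}
  Let\/ $V$ and\/ $V'$ be dense in\/ $W$ and\/ $W'$. Let\/
  $\Phi\colon\XX\to\XX'$ be a conjugacy with internal shift\/ $h$, and
  let\/ $r$ be a radius of both\/ $\Phi$ and\/ $\Phi^{-1}$. If\/ $C$ is
  a\/ $4r$-good coset that meets\/ $\partial W$, there is a\/
  $\delta\in h+\vL_r$ such that
\begin{equation}\label{eq:match}
   (W\cap C)+\delta \, = \, W'\cap(C+\delta) .
\end{equation}
\end{prop}

\begin{proof}
  Let $y$ be the pattern of $C$. If $(g,x)\in J$ with $g\in C^{\flat}$,
  then $x\cap\vL_{4r}$ is $y$ or $y\cup\{0\}$, and both cases occur, by
  \eqref{eq:J} and Lemma~\ref{lem:isolate}. Let $y_0$ and $y_1$ be the
  corresponding values of $\Phi x\cap\vL_{3r}$. They agree outside
  $\vL_r$, and they are distinct because $\Phi^{-1}$ has radius $r$.
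  For $g\in C^{\flat}$ and $j\in\vL_{3r}$, Proposition~\ref{prop:lift}
  and \eqref{eq:J} give the following.
\begin{enumerate}
\item[(a)] If $j\in y_0\cap y_1$, then $g+h+j\in W'$. If
  $j\notin y_0\cup y_1$, then $g+h+j\notin W'$.
\item[(b)] If $j\in y_1\setminus y_0$, then $g\in W$ if and only if
  $g+h+j\in W'$.
\item[(c)] If $j\in y_0\setminus y_1$, then $g\in W$ if and only if
  $g+h+j\notin (W')^{\circ}$.
\end{enumerate}
  Take a $p$-fibre $F\subseteq C^{\flat}$ from Lemma~\ref{lem:isolate},
  with $p>2d$ so large that all non-zero elements of $\vL_{2r}$ are
  units in $\cO'_p$. A set that is closed under divisors and meets a
  $p$-fibre contains all points of this fibre whose $p$-coordinate is a
  unit. These have relative measure at least $1-d/p>1/2$. In case (c),
  $W$ and $(W')^{\circ}-h-j$ would split $F$ into two such parts. This
  is impossible, so $y_0\subset y_1$.

  Suppose that $y_1\setminus y_0$ contains distinct points $a$ and
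  $a'$. By (b), each of the fibres $F+h+a$ and $F+h+a'$ meets both $W'$
  and its complement. Choose $g\in F$ such that $g+h+a$ has
  $p$-coordinate $0$. This point is a multiple of all points of its
  fibre, so it is not in $W'$. The $p$-coordinate of $g+h+a'$ is a
  unit, so this point is in $W'$, contradicting (b). Therefore,
  $y_1=y_0\cup\{a\}$ with $a\in\vL_r$, and we set $\delta=h+a$.

  By (b) and Lemma~\ref{lem:isolate}, we have
  $(W\cap C)+\delta\subseteq W'$. By (a) and the density of
  $C^{\flat}$, the coset $C+\delta$ is $2r$-good for $W'$, with pattern
  $(y_0-a)\cap\vL_{2r}$. Let $g'\in(C+\delta)^{\flat}\cap W'$, and
  choose $(g',x')\in J'$ with $0\in x'$. Then, $x'+a$ agrees with $y_1$
  on $\vL_r$, so $0\in\Phi^{-1}(x'+a)$. Since
  $(g'-\delta,\Phi^{-1}(x'+a))\in J$, we get $g'-\delta\in W$.
  Lemma~\ref{lem:isolate}, applied to $W'$, now gives the other
  inclusion.
\end{proof}

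The first consequence concerns families with an infinite pairwise
coprime subfamily, which are those with a proximal shift
\cite{DymekProx}.

\begin{theorem}\label{thm:proximal}
  Let\/ $\cB$ contain an infinite pairwise coprime subfamily, and let\/
  $V$ be dense in\/ $W$. Then, $\cS=\vG$ and\/ $\cR=\vG\rtimes\cH$ acts
  by affine maps. For each\/ $M\in\cH$, the set\/ $MW$ is a translate
  of\/ $W$. If\/ $\cB$ is taut, this property characterises\/ $\cH$.
\end{theorem}

\begin{proof}
  Each coset modulo $m$ meets $\fb\Oh$ for any $\fb$ coprime to $m$.
  So, $W^{\circ}=\varnothing$, and $\Oh$ itself is $\rho$-good for
  every $\rho$. By Propositions~\ref{prop:match} and \ref{prop:lift},
  any conjugacy $\XX\to M\XX$ is a translation, and $MW=W+\delta$.
  Here, the second ring structure is the one transported by $M$. This
  gives the first claims. Conversely, $MW=W+\delta$ implies
  $M\varphi(g)=\varphi(Mg-\delta)$, and thus $M\XX=\XX$ in the taut
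  case, by Proposition~\ref{prop:taut}.
\end{proof}

The density assumption is strictly weaker than tautness. For instance,
the primes $p\equiv 3\bmod 4$ form a family in $\ZZ$ that is not taut,
but satisfies this assumption by Dirichlet's theorem.

\section{Centralisers of taut systems}\label{sec:cent}

For a prime ideal $\fp$, consider the set of points that are removed by
multiples of $\fp$ only,
\[
   E_{\fp} \, = \, W_{\{\fb\in\cB \,:\, \fp\nmid\fb\}}\setminus W .
\]
Equivalently, $E_{\fp}$ consists of the points outside $W$ that can be
moved into $W$ by changing the $\fp$-coordinate, which we may then take
to be $1$. This set is invariant under units and contained in $\fp\Oh$.
It is non-empty if and only if $\fp$ divides a member of $\cB$, and
then $\Per(E_{\fp})\subseteq\fp\Oh$. Define the group
\[
  \cA \, = \, \bigl\{h\in\Oh : \text{for some bounded family }
  (a_{\fp}) \text{ in } \cO,\; h+a_{\fp}\in\Per(E_{\fp})
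  \text{ for almost all } \fp\bigr\} ,
\]
which contains $\cO$ and $\Per(W)$.

\begin{theorem}\label{thm:cent}
  If\/ $\cB$ is taut, internal shifts define an isomorphism\/
  $\cS\simeq\cA/\Per(W)$. If\/ $V$ is merely dense in\/ $W$, they
  embed\/ $\cS$ into\/ $\cA/\Per(W)$.
\end{theorem}

\begin{proof}
  In view of Theorem~\ref{thm:abelian}, we have to determine the
  internal shifts that occur. \smallskip

  \emph{Step 1: Matching on all cosets.} Let $V$ be dense in $W$, and
  let $\Phi\in\cS$, with $h$ and $r$ as in
  Proposition~\ref{prop:match}. Suppose that \eqref{eq:match} holds,
  with $W'=W$, for a coset $C$ modulo an even number $m$. A unit
  $u\equiv 1\bmod m$ preserves $W\cap C$ and $W\cap(C+\delta)$, so
  $(u-1)\delta$ is a period of $W\cap C$. As $m$ is even, every element
  of $m\Oh$ is a sum of two elements of the form $u-1$. Hence,
\begin{equation}\label{eq:periods}
   m\delta\Oh \, \subseteq \, \Per(W\cap C) ,
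\end{equation}
  and this property passes to all unit multiples of $C$. By
  Lemma~\ref{lem:good} and Proposition~\ref{prop:match}, there is an
  even $m_1$ such that each coset $C$ modulo $m_1$ that meets
  $\partial W$ satisfies \eqref{eq:periods} with $m=m_1$ and some
  $\delta_C\in h+\vL_r$.

  Apply Lemma~\ref{lem:good} again, with $m_0=m_1$, to get a modulus
  $m_2$. Let $D$ be a coset modulo $m_2$ that meets $\partial W$. Then,
  \eqref{eq:match} holds for $uD$, with some unit $u\equiv 1\bmod m_1$
  and some $\delta=\delta(D)\in h+\vL_r$. The set $W\cap(uD+\delta)$ is
  not open, so the coset $C\supseteq uD+\delta$ modulo $m_1$ meets
  $\partial W$. By \eqref{eq:periods}, all elements of $m_2\delta\Oh$
  and of $m_2\delta_C\Oh$ are periods of $W\cap(uD+\delta)$. If
  $\delta\ne\delta_C$, the open ideal $m_2(\delta-\delta_C)\Oh$ would
  consist of periods, and the set would be open. So,
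  $\delta=\delta_C$. For $g\in D$, we now have
\begin{equation}\label{eq:all}
   g\in W \,\Leftrightarrow\, ug\in W \,\Leftrightarrow\,
   ug+\delta\in W \,\Leftrightarrow\, g+u^{-1}\delta\in W
   \,\Leftrightarrow\, g+\delta\in W ,
\end{equation}
  because $g+\delta\in C$ and $(u^{-1}-1)\delta\in m_1\delta_C\Oh$.
  \smallskip

  \emph{Step 2: The internal shift lies in $\cA$.} On a coset modulo
  $m_2$ that misses $\partial W$, the set $W$ is clopen, so it depends
  on finitely many coordinates. For almost all $\fp$, we thus have
  $\fp\nmid m_2$, every coset $D$ modulo $m_2$ that meets $E_{\fp}$
  also meets $\partial W$, and the elements of $\vL_r$ are distinct
  modulo $\fp$. For such $\fp$ and $D$, Eq.~\eqref{eq:all} gives
\[
   (E_{\fp}\cap D)+\delta(D) \, = \, E_{\fp}\cap\bigl(D+\delta(D)\bigr).
\]
  In particular, $\delta(D)\in\fp\Oh$, so $\delta(D)=h+a_{\fp}$ does
  not depend on $D$. Translation by this element permutes the finitely
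  many cosets that meet $E_{\fp}$. It is thus a period of $E_{\fp}$,
  and $h\in\cA$. \smallskip

  \emph{Step 3: A decomposition of the window.} Conversely, let
  $h\in\cA$. Let $a$ run through the finitely many values of the
  $a_{\fp}$, and put $\delta_a=h+a$. Let $Q$ be a finite set of prime
  ideals that contains the exceptions in the definition of $\cA$, the
  divisors of $2$, and the divisors of all non-zero differences $a-a'$.
  Let $P_a$ be the set of all $\fp\notin Q$ with
  $E_{\fp}\ne\varnothing$ and $a_{\fp}=a$.

  Let $\fp\in P_a$. The group $\Per(E_{\fp})$ is invariant under units.
  Using units with coordinates $1$ and $2$, we see that it contains the
  restriction of $\delta_a$ to any set of primes outside $Q$, and thus
  also the restriction to any set of primes that contains $Q$. If
  $\fq\in P_{a'}$ with $a'\ne a$, then $\delta_a=\delta_{a'}+a-a'$ is a
  unit at $\fq$, so $\cO_{\fq}\subseteq\Per(E_{\fp})$. This inclusion
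  is trivially true when $E_{\fq}=\varnothing$. Hence, it holds for all
  $\fq\notin Q\cup P_a$.

  List the primes outside $Q$ as $\fp_1,\fp_2,\ldots$, and let
  $g^{(i)}$ be obtained from $g$ by replacing the coordinates at all
  $\fp_j$ with $j>i$ by $1$. The set
  $W_0=\{g : g^{(0)}\in W\}\supseteq W$ is clopen, by
  Fact~\ref{fact:basic}(3). A point $g$ lies in $W_0\setminus W$ if and
  only if $g^{(i)}\in E_{\fp_i}$ for some $i\geqslant 1$, and this $i$
  is unique. So, $W_0\setminus W$ is the disjoint union of the sets
\[
   D_a \, = \, \bigl\{g : g^{(i)}\in E_{\fp_i}
   \text{ for some $i$ with } \fp_i\in P_a\bigr\} .
\]
  By the previous paragraph, $D_a$ has period $\delta_a$ and only
  depends on the coordinates in $Q\cup P_a$.

  Let $Z_a$ be the set of points that agree on $Q$ with some point of
  $D_a$. The sets $Z_a$ are pairwise disjoint, since we could otherwise
  combine coordinates to get a point of $D_a\cap D_{a'}$. Therefore,
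  $Z_a\setminus W=D_a$, and
\begin{equation}\label{eq:pieces}
   Z_a+\delta_a \, = \, Z_a , \qquad
   (W\cap Z_a)+\delta_a \, = \, W\cap Z_a .
\end{equation}
  A point $g\in W_0$ lies in $Z_a$ if and only if the point that equals
  $g$ on $Q$, $0$ on $P_a$ and $1$ elsewhere is not in $W$. So, $Z_a$
  is closed under taking multiples within $W_0$, and it is clopen by
  Fact~\ref{fact:basic}(3). Outside $\bigcup_a Z_a$, the window agrees
  with $W_0$, whence $\partial W\subseteq\bigcup_a Z_a$. \smallskip

  \emph{Step 4: Construction of the symmetry.} Let $\cB$ be taut.
  Define a continuous, equivariant map $\Theta(g,x)=(g+h,x')$ as
  follows. If $g+h+n\in Z_a$, let $n\in x'$ precisely when $n-a\in x$.
  If $g+h+n$ lies in no $Z_a$, let $n\in x'$ precisely when
  $g+h+n\in W_0$. By \eqref{eq:pieces}, $\Theta$ sends $(g,\varphi(g))$
  to $(g+h,\varphi(g+h))$. By Proposition~\ref{prop:taut}, it thus maps
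  $J$ into itself, and the same construction for $-h$ gives its inverse
  on $J$. It remains to show that, on $J$, the set $x'$ only depends on
  $x$. Then, $x\mapsto x'$ is continuous by compactness, and is an
  element of $\cS$ with internal shift $h$.

  Let $(g,x)$ and $(g+\pi,x)$ lie in $J$, and let $x'$ and $x''$ be the
  resulting sets. By \eqref{eq:J}, $g+n\in W^{\circ}$ implies
  $g+n+\pi\in W$. So, $W^{\circ}+\pi\subseteq W$ by density, and
  $\pi\in\Per(W^{\circ})$ by symmetry. We claim that
\begin{equation}\label{eq:class}
   w\in\partial W\cap Z_a \ \text{ and } \ w+\pi\in W
   \quad\Longrightarrow\quad w+\pi\in Z_a .
\end{equation}
  Indeed, let $t\in\pi+w\Oh$ divide $\pi$ and $w$, so $t\in W$. If
  $t\in W^{\circ}$, the multiple $t-\pi$ of $w$ would lie in
  $W^{\circ}$, and so would $w$. Hence, $t\in\partial W$ lies in some
  $Z_{a'}$. So do its multiples $w$ and $w+\pi$, which gives $a'=a$ and
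  proves \eqref{eq:class}.

  Now, let $n\in x'$, so that $w=g+h+n\in W$. If $w\in W^{\circ}$, then
  $w+\pi\in W^{\circ}$ and $n\in x''$. Otherwise,
  $w\in\partial W\cap Z_a$ for some $a$, and $n-a\in x$. Then,
  $w-\delta_a\in\partial W\cap Z_a$ by \eqref{eq:pieces}, and
  $w-\delta_a+\pi=g+\pi+n-a\in W$ by \eqref{eq:J}. From
  \eqref{eq:class} and \eqref{eq:pieces}, we get $w+\pi\in Z_a$, hence
  $n\in x''$. Thus, $x'\subseteq x''$, and $x'=x''$ by symmetry.
\end{proof}

Step~4 shows that every symmetry of a taut system moves finitely many
pieces by translations, as in \eqref{eq:move}. Let us turn to the
abstract structure of $\cS$, where $\ZZ^{(r)}$ denotes the free abelian
group of rank $r\in\NN\cup\{\aleph_0\}$.

\begin{coro}\label{coro:structure}
  If\/ $V$ is dense in\/ $W$, one has\/
  $\cS\simeq\ZZ^{(r)}\oplus\bigoplus_p G_p$, where\/
  $d\leqslant r\leqslant\aleph_0$ and each\/ $G_p$ is a finite
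  abelian\/ $p$-group with at most\/ $d$ generators.
\end{coro}

\begin{proof}
  Consider the infinitely many $\fp$ with $E_{\fp}\ne\varnothing$. For
  $h\in\cA$, the conditions $h+a_{\fp}\in\fp\Oh$ determine the bounded
  family $(a_{\fp})$ up to finitely many terms. This defines a
  homomorphism $\kappa$ from $\cA/\Per(W)$ to the torsion-free group of
  bounded families modulo finitely supported ones. If $\kappa(h)=0$,
  Step~3 above shows that $h$ is a period of $W_0\setminus W$. As $W_0$
  is clopen, a multiple of $h$ then lies in $\Per(W)$. So, the kernel
  of $\kappa$ is the torsion subgroup. Its $p$-primary part embeds into
  a quotient of $\ZZ_p^d$.

  Finitely many bounded families are constant on the parts of a common
  finite partition, and so are their rational linear combinations.
  Thus, every subgroup of finite rank of the countable group
  $\kappa(\cS)$ is finitely generated. By Pontryagin's criterion
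  \cite{Fuchs}, a countable torsion-free abelian group with this
  property is free, and the extension splits.
\end{proof}

For $d=1$, there is no further restriction.

\begin{theorem}\label{thm:list}
  The centralisers of the\/ $\cB$-free subshifts over\/ $\ZZ$, with\/
  $\cB$ infinite and taut, are precisely the groups
\[
   \ZZ^{(r)}\oplus\bigoplus_p\ZZ/p^{n_p}\ZZ
   \qquad\text{with } 1\leqslant r\leqslant\aleph_0
   \text{ and } n_p\in\NN_0 ,
\]
  up to isomorphism. Each of them occurs for a Toeplitz system.
\end{theorem}

\begin{proof}
  We have to realise given $r$ and $(n_p)$. Take a rooted tree with $r$
  ends in which every vertex has two children or none, and where every
  inner vertex has infinitely many descendants, among them a leaf.
  Identify the vertices other than the root with the primes, by any
  bijection. Let $R_u$ be the product of the primes on the path from
  the root to $u$, including $u$. For each $p$ with $n_p>0$, choose a
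  leaf $\ell(p)$ at or below $p$. Consider the primitive set
\[
  \cB \, = \, \{R_u vw : v,w \text{ are the two children of } u\}
  \,\cup\, \{R_{\ell(p)}\,p^{n_p} : n_p>0\} ,
\]
  for which $\Per(W)=\prod_p p^{1+n_p}\ZZ_p$.

  Membership of $g$ in $W$ is decided by a walk from the root. At an
  inner vertex, $g$ is accepted if no child divides it, and rejected if
  both do. Otherwise, the walk moves to the child that divides $g$. At
  a leaf $\ell$, it is rejected if $p^{1+n_p}\mid g$ for some $p$ with
  $\ell(p)=\ell$, and accepted otherwise. An infinite walk means
  acceptance. Points of finite norm have finite walks, so do not lie in
  $\partial W$. Hence, $V$ is Toeplitz, and $\cB$ is taut by
  Lemma~\ref{lem:taut}.

  Let $q$ be a prime with parent $u$. The non-empty set $E_q$ is
  described by two conditions. The first is that the walk reaches $u$,
  so that the primes on the path to $u$ divide $g$, while their
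  siblings do not. The second only involves the primes strictly below
  $u$ and the primes $p$ with $\ell(p)$ below $u$.

  Fix $p$. For almost all $q$, the set $E_q$ is thus the product of
  $p\ZZ_p$, $\ZZ_p^{\times}$ or $\ZZ_p$ with a set in the other
  coordinates, and one of the first two cases occurs infinitely often.
  So, an element of $\ZZ_p$ is a period of almost all $E_q$ if and only
  if it lies in $p\ZZ_p$. This gives
  $G_p=p\ZZ_p/p^{1+n_p}\ZZ_p\simeq\ZZ/p^{n_p}\ZZ$.

  Let $v$ be an inner vertex other than the root, and let $N$ be the
  product of $p^{1+n_p}$ over the primes on the path to $v$ and their
  siblings. Let $h$ be $-N$ at the primes strictly below $v$, and $0$
  elsewhere. Then, $h+N\in\Per(E_q)$ when $u$ is at or below $v$, and
  $h\in\Per(E_q)$ when $u$ is incomparable with $v$. So, $h\in\cA$, and
  $\kappa(h)$ is $N$ times the indicator function of the descendants of
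  $v$. Pairwise incomparable vertices give independent elements, whence
  the rank is at least $r$.

  Finally, let $r$ be finite and $h\in\cA$. At any large depth, there
  are exactly $r$ inner vertices $v_1,\ldots,v_r$. We choose the depth
  so that these primes satisfy $v_i\mid h+a_{v_i}$ and exceed all
  differences of the $a_q$. For almost all $q$ below $v_i$, the element
  $h+a_q$ is a period of $E_q\subseteq v_i\widehat{\ZZ}$. It is thus
  divisible by $v_i$, and $a_q=a_{v_i}$. So, $\kappa(h)$ is determined
  by one integer for each end, and the rank is at most $r$.
\end{proof}

\begin{example}\label{ex:nontaut-S}
  The formula for $\cS$ can fail without tautness. Let $\cB$ consist of
  $4$, $9$ and the numbers $2p$ with $p$ an odd prime. The only even
  elements of $V$ are $\pm 2$, so $\{\pm 1,\pm 2\}\subseteq V-n$ forces
  $n=0$. The isolated points of $\XX$ thus form the orbit of $V$, and
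  $\cS=\ZZ$. However, the element that is $3$ at the prime $3$ and $0$
  elsewhere is a period of $E_q$ for all $q\geqslant 5$, and has order
  $3$ in $\cA/\Per(W)$. \exend
\end{example}

\section{Normalisers and fields of definition}\label{sec:norm}

We identify $K$ with the algebra of multiplication maps in
$\End_{\QQ}(K)$. For a subfield $L$ with ring of integers $\cO_L$, let
$\GaL_L(\cO)$ be the group of all $M\in\GL(\vG)$ with $MLM^{-1}=L$.
These are the $L$-semilinear automorphisms of $\cO$. The $L$-linear
ones have finite index in this group, and
\[
   \GaL_{\QQ}(\cO) \, \simeq \, \GL(d,\ZZ) , \qquad
   \GaL_K(\cO) \, = \, \cO^{\times}\rtimes\Aut(K) .
\]

\begin{definition}\label{def:field}
  The family $\cB$ is \emph{defined over} $L$ if there is an $m\in\NN$
  such that every $\fb\in\cB$ has the form $\fa\fc$, where $\fa$ is an
  ideal of $\cO_L$ and $\fc$ is an ideal of $\cO$ that divides $m$.
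\end{definition}

\begin{theorem}\label{thm:norm}
  Let\/ $\cB$ be taut or, more generally, let\/ $V$ be dense in\/ $W$.
  Then, there is a smallest subfield\/ $L$ of\/ $K$ over which\/ $\cB$
  is defined, and\/ $\cH\simeq\cR/\cS$ is a subgroup of finite index
  in\/ $\GaL_L(\cO)$. For some\/ $m\in\NN$, it contains all\/
  $L$-linear\/ $M\in\GL(\vG)$ with\/ $M\equiv 1\bmod m$.
\end{theorem}

\begin{proof}
  Let $L=\bigcap_{M\in\cH}MKM^{-1}$. This is a subfield of $K$ that is
  normalised by $\cH$, so $\cH\subseteq\GaL_L(\cO)$.

  Suppose that $\cB$ is defined over $L_1$, with $m$ as in
  Definition~\ref{def:field}. An $L_1$-linear $M\equiv 1\bmod m$ in
  $\GL(\vG)$ preserves each $\fc\mid m$, hence each $\fa\fc$, and thus
  lies in $\cH$. We claim that $L\subseteq L_1$, where we may assume
  $L_1\ne K$. A subgroup of finite index in $\cH$ commutes with $L$.
  For each $A\in\End_{L_1}(K)$ with $A^2=0$, this subgroup contains
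  $1+nA$ for some $n\in\NN$. These $A$ generate the ring
  $\End_{L_1}(K)$, so $L$ lies in its centre $L_1$. It remains to prove
  that $\cB$ is defined over $L$. \smallskip

  Write $L=\bigcap_{i=1}^{k}M_iKM_i^{-1}$ with $M_i\in\cH$ and $M_1=1$.
  Let $\cO_i$ be the ring structure on $\vG$ transported by $M_i$, and
  let $\fA\subseteq\End_{\ZZ}(\vG)$ be the ring generated by the
  multiplication maps of all $\cO_i$. The algebra $\QQ\fA$ acts
  irreducibly on $K$ and has commutant $L$. By the double centraliser
  theorem, $\QQ\fA=\End_L(K)$, so $N\End_{\cO_L}(\cO)\subseteq\fA$ for
  some $N\in\NN$.

  Choose conjugacies $\XX\to M_i\XX$, a common radius $r$ for them and
  their inverses, and a modulus $m$ from Lemma~\ref{lem:good} for
  $\rho=4r$. For $\fb\in\cB$, pick a generator $g$ of $\fb\Oh$ whose
  coset $C$ modulo $m$ is $4r$-good. All proper divisors of $g$ lie in
  $W$. On the cosets modulo $m$ that miss $\partial W$, the window
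  depends on a fixed finite set of primes, and almost all $\fb$ have a
  prime factor outside this set, by Fact~\ref{fact:basic}(3). So, after
  discarding finitely many $\fb$, we may assume that $C$ meets
  $\partial W$.

  Fix a rational prime $p$. Let $C_p$ be the projection of $C$ to
  $\vG_p$, and let $\Sigma$ be the set of all $z\in C_p$ such that $g$,
  with its $p$-coordinate $g_p$ replaced by $z$, is not in $W$. By
  Proposition~\ref{prop:match}, there are $\delta_i\in\vG_p$, with
  $\delta_1=0$, such that
\begin{equation}\label{eq:slice}
   \Sigma+\delta_i \, = \, \Sigma_i\cap(C_p+\delta_i) ,
\end{equation}
  where $\Sigma_i\subseteq\vG_p$ is a union of ideals of $\cO_{i,p}$.
  \smallskip

  First, let $p>d$ and $p\nmid mN$, so $C_p=\vG_p$. For each of our
  ring structures, a coset of an open subgroup of $\vG_p$ contains an
  element that divides all its other elements. Indeed, for each of the
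  at most $d$ primes above $p$, the elements of non-minimal valuation
  have relative measure at most $1/p$. By \eqref{eq:slice},
  $\fb\cO_p+\delta_i$ thus lies in an $\cO_{i,p}$-ideal
  $I\subseteq\Sigma+\delta_i$, and $I-\delta_i$ lies in an
  $\cO_p$-ideal contained in $\Sigma$. Since $\fb\cO_p$ is maximal
  among the latter, we get $\fb\cO_p=I-\delta_i$, hence $\fb\cO_p=I$.
  So, $\fb\cO_p$ is invariant under $\fA$, and therefore under all
  endomorphisms of the free $\cO_{L,p}$-module $\cO_p$. This means that
  $\fb\cO_p=\fa\cO_p$ for an ideal $\fa$ of $\cO_{L,p}$. \smallskip

  Now, let $p$ be one of the finitely many other primes, and let $\fp$
  and $\fq$ be primes of $K$ over $p$ that lie above the same prime of
  $L$. Put $w_{\fp}=v_{\fp}/v_{\fp}(p)$, and let $n$ be the least
  integer with $n>w_{\fq}(\fb)$ and $n\geqslant v_p(m)$. Consider
  $Z=g_p+p^n\vG_p\subseteq C_p$ and the closed group $\Pi$ of periods
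  of $\Sigma\cap Z$. As $v_{\fq}$ is constant on $Z$, we have
  $p^n\cO_{\fq}\subseteq\Pi$.

  At each prime of $\cO_i$ above $p$, the projection of $Z+\delta_i$
  either contains $0$ or has constant valuation. Choose
  $z_0\in Z+\delta_i$ with coordinate $0$ at all primes of the first
  kind. For any unit $u$ of $\cO_{i,p}$, the map
  $z\mapsto z_0+u(z-z_0)$ permutes $Z+\delta_i$ and preserves all
  valuations on it. By \eqref{eq:slice}, we get $u\Pi=\Pi$, and the
  units $u\equiv 1\bmod p$ give $p\,\cO_{i,p}\Pi\subseteq\Pi$.
  Consequently, $\Pi$ is invariant under $p^c\End_{\cO_{L,p}}(\cO_p)$
  for some $c$ that does not depend on $\fb$.

  Since $\cO_{\fp}$ and $\cO_{\fq}$ are free modules over the same
  completion of $\cO_L$, it follows that
  $p^{n+c}\cO_{\fp}\subseteq\Pi$. So, adding $p^{n+c}$ to the
  $\fp$-coordinate of $g$ gives a point outside $W$, which cannot be a
  proper divisor of $g$. Hence,
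\[
   w_{\fp}(\fb) \, \leqslant \, n+c \, \leqslant \,
   w_{\fq}(\fb)+v_p(m)+c+1 .
\]
  Dividing $\fb$ by its greatest divisor that comes from $\cO_L$ thus
  leaves bounded exponents above these finitely many $p$, and nothing
  elsewhere. So, $\cB$ is defined over $L$.
\end{proof}

For a quadratic field, there are thus only two possibilities. Either
$\cH$ has finite index in $\GL(2,\ZZ)$, or it lies between
$\cO^{\times}$ and $\cO^{\times}\rtimes\Aut(K)$. In any degree, the
case $L=K$ can be made explicit as follows.

\begin{coro}\label{coro:LK}
  Let\/ $\cB$ be as in Theorem~\textnormal{\ref{thm:proximal}}, and not
  defined over a proper subfield of\/ $K$. Then,
  $\cR=\cO\rtimes(\cO^{\times}\rtimes G)$ with\/
  $G=\{\sigma\in\Aut(K) : \sigma\cB=\cB\}$.
\end{coro}

\begin{proof}
  The group $\cO^{\times}\rtimes G$ preserves $V$, while
  $\cH\subseteq\cO^{\times}\rtimes\Aut(K)$ by Theorem~\ref{thm:norm}.
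  If $\sigma\in\cH\cap\Aut(K)$, the window $W_{\sigma\cB}=\sigma W$ is
  a translate of $W$, so $\sigma\cB=\cB$ by Fact~\ref{fact:basic}(4).
\end{proof}

\begin{example}
  Let $L$ be any subfield of $K$, let $k\geqslant 2$, and let $\cB$
  consist of the ideals $\fl^k\cO$ with $\fl$ a prime of $L$. This
  Erd\H{o}s family is defined over $L$. The rational primes that split
  completely in $L$ show that it is not defined over a smaller field.
  As $\GaL_L(\cO)$ permutes $\cB$, we get $\cR=\cO\rtimes\GaL_L(\cO)$.
  For $L=K$, this is \cite[Thm.~1.3]{GK}. \exend
\end{example}

\begin{example}
  At the end of \cite{BBHLN}, it is asked whether the linear symmetries
  of the hull of an algebraically defined set agree with those of the
  set itself. This can fail even in the Erd\H{o}s case. In
  $K=\QQ(\sqrt{-7}\,)$, one has $2\cO=\fp\bar{\fp}$. Let $\cB$ consist
  of $\fp$, $\bar{\fp}$ and the ideals $p\cO$ with $p$ an odd prime.
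  Then, $V$ is the set of visible points in $1+2\cO$. For every
  $M\in\GL(2,\ZZ)$, the set $MW$ is a translate of $W$ in the $2$-adic
  coordinate, so $\cH=\GL(2,\ZZ)$ by Theorem~\ref{thm:proximal}. The
  stabiliser of $V$ has index $3$ in this group. \exend
\end{example}

\begin{example}\label{ex:nontaut-R}
  Theorem~\ref{thm:norm} needs some hypothesis. The family of all prime
  ideals of $\ZZ[\mathrm{i}]$ is not defined over $\QQ$, and gives
  $V=\{\pm 1,\pm\mathrm{i}\}$. The hull consists of the orbit of $V$
  and the empty set, and $V+n\mapsto V+Mn$ defines an element of $\cR$
  for every $M\in\GL(2,\ZZ)$. So, $\cH$ is infinite, whereas
  $\GaL_K(\cO)$ has order $8$. \exend
\end{example}

Two questions remain open. First, when $\cB$ has no infinite coprime
subfamily, we have determined $\cH$ only up to finite index. Second, we
do not know whether \emph{every} proximal $\cB$-free shift has a
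trivial centraliser; this case is also left open in \cite{KLRS}. By
Theorems~\ref{thm:abelian} and \ref{thm:proximal}, the centraliser of a
counterexample would be abelian, its shift would not be hereditary, and
its set $V$ would be neither isolated in $\XX$ nor dense in $W$.

\begin{thebibliography}{99}

\bibitem{Araujo}
F.~Ara\'{u}jo, Sarnak's program for Erd\H{o}s sieves, Parts I and II,
arXiv:2602.24031 and arXiv:2602.24034.

\bibitem{BBHLN}
M.~Baake, \'{A}.~Bustos, C.~Huck, M.~Lema\'{n}czyk and A.~Nickel,
Number-theoretic positive entropy shifts with small centraliser and
large normaliser, arXiv:1910.13876.

\bibitem{BBN1}
M.~Baake, \'{A}.~Bustos and A.~Nickel, Power-free points in quadratic
number fields: stabiliser, dynamics and entropy, \emph{Israel J.\ Math.}

\bibitem{BBN2}
M.~Baake, \'{A}.~Bustos and A.~Nickel, On $k$-free numbers in
cyclotomic fields: entropy, symmetries and topological invariants,
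arXiv:2311.18454.

\bibitem{DE}
H.~Davenport and P.~Erd\H{o}s, On sequences of positive integers,
\emph{Acta Arith.} \textbf{2} (1936), 147--151.

\bibitem{Dymek}
A.~Dymek (Bartnicka), Automorphisms of Toeplitz $\cB$-free systems,
arXiv:1705.07021.

\bibitem{DymekProx}
A.~Dymek, Proximality of multidimensional $\cB$-free systems,
arXiv:1911.10324.

\bibitem{DHK}
A.~Dymek, N.~Haque and S.~Kasjan, On automorphisms of $\cB$-admissible
and related subshifts, arXiv:2606.27170.

\bibitem{DKK}
A.~Dymek, S.~Kasjan and G.~Keller, Automorphisms of $\cB$-free and
other Toeplitz shifts, arXiv:2111.10679.

\bibitem{DKKP}
A.~Dymek, S.~Kasjan and J.~Ku{\l}aga-Przymus, Minimality of
$\mathfrak{B}$-free systems in number fields, arXiv:2207.05396.

\bibitem{DKKL}
A.~Dymek, S.~Kasjan, J.~Ku{\l}aga-Przymus and M.~Lema\'{n}czyk,
$\cB$-free sets and dynamics, arXiv:1509.08010.

\bibitem{Fuchs}
L.~Fuchs, \emph{Abelian Groups}, Springer, Cham (2015).

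\bibitem{GK}
F.~Gundlach and J.~Kl\"{u}ners, Symmetries of power-free integers in
number fields and their shift spaces, arXiv:2407.08438.

\bibitem{KKL}
S.~Kasjan, G.~Keller and M.~Lema\'{n}czyk, Dynamics of $\cB$-free sets:
a view through the window, arXiv:1702.02375.

\bibitem{KellerMEGF}
G.~Keller, Maximal equicontinuous generic factors and weak model sets,
arXiv:1610.03998.

\bibitem{KellerTaut}
G.~Keller, Tautness for sets of multiples and applications to
$\cB$-free dynamics, \emph{Studia Math.} \textbf{247} (2019), 205--216.

\bibitem{KLRS}
G.~Keller, M.~Lema\'{n}czyk, C.~Richard and D.~Sell, On the Garden of
Eden theorem for $\cB$-free subshifts, arXiv:2106.14673.

\bibitem{KR}
G.~Keller and C.~Richard, Dynamics on the graph of the torus
parametrisation, arXiv:1511.06137.

\bibitem{LM}
D.~Lind and B.~Marcus, \emph{An Introduction to Symbolic Dynamics and
Coding}, Cambridge University Press, Cambridge (1995).

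\bibitem{Mentzen}
M.~K.~Mentzen, Automorphisms of subshifts defined by $\cB$-free sets of
integers, \emph{Colloq.\ Math.} \textbf{147} (2017), 87--94.

\end{thebibliography}

\end{document}
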